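# Stability of the Dirac Semimetal in the Time-Reversal-Invariant Hofstadter-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At flux $1/q$ with $q$ even, the half-filled time-reversal-invariant Hofstadter model has $q$ Dirac cones. Dynamical mean-field data and a large-$N$ argument have suggested that the Fermi velocity scales as $1/q$ and that magnetic order sets in at $U_c\propto1/q^2$. We show that both laws fail at large $q$. For the full many-body problem we prove, by a convergent renormalization group expansion, that the semimetal persists to zero temperature for $|U|\le c\,q^{-1/2}(\ln q)^{-4}$, with $c$ independent of $q$. In this range the ground-state energy is analytic, no magnetic order occurs, and the Green's function keeps its Dirac singularities. We also obtain the Fermi velocity in closed form. It behaves as $\sqrt2\,\pi/\ln q$, and the mean-field threshold behaves as $4\pi^2/\ln^2q$.

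*Introduction.*— Optical lattices with artificial gauge fields can subject two spin species to opposite magnetic fluxes [1]. Each species then has a Hofstadter spectrum [2], while time reversal remains a symmetry. For flux $1/q$ with $q$ even, the two central bands touch at $q$ Dirac points [3]. The flux therefore controls the number of Dirac fermions, and one can ask how this number affects their stability against interactions.

Cocks *et al.* [4] studied this question with real-space dynamical mean-field theory for $q\le10$. They found a transition to a Néel insulator and described their data by $v_F\propto1/q$ and $U_c\propto1/q^2$. The second law was explained by inserting the first into Herbut's large-$N$ estimate [5], which gives $U_c\sim v_F/q$. Static mean-field theory has been treated numerically in Refs. [6,7], the latter for the attractive model with $q\le100$.

Rigorous results are more limited. Giuliani and Mastropietro proved weak-coupling stability of the semimetal on the honeycomb lattice [8]. Kashima proved analyticity at zero temperature for flux $\pi$, which is $q=2$, and for chessboard fluxes [9]. Work on other uniform fluxes concerns gapped phases [10]. To our knowledge, no stability theorem was available for the cones at $q>2$, and no controlled statement existed about the dependence of $U_c$ on $q$.

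In this Letter we prove stability for every even $q$, in a range of interactions that exceeds $1/q^2$ by a factor $q^{3/2}$, up to logarithms. We build on the multiscale method of Refs. [8,9]. The new task is to control it uniformly while the number of bands diverges and their spacing vanishes. Complete proofs are in the Supplemental Material.

*Model.*— With unit hopping, the half-filled model of Ref. [4] at flux $1/q$ is

$$
H=\sum_\sigma c_\sigma^\dagger h_\sigma c_\sigma+U\sum_{\mathbf r}\big(n_{\mathbf r\uparrow}-\tfrac12\big)\big(n_{\mathbf r\downarrow}-\tfrac12\big). \tag{1}
$$

Here $h_\uparrow=h=-(T_x+T_y+\text{h.c.})$ and $h_\downarrow$ is its complex conjugate. The hopping operators are $T_x|\mathbf r\rangle=|\mathbf r+\hat x\rangle$ and $T_y|\mathbf r\rangle=e^{2\pi ix/q}|\mathbf r+\hat y\rangle$. We take $q$ even and work on an $L\times L$ torus, with $L$ a multiple of $2q$ and $L\ge\beta\ge1$.

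To probe magnetism we add a field $sA$, where

$$
A=\sum_{\mathbf r}c^\dagger_{\mathbf r}(\mathbf B_{\mathbf r}\cdot\boldsymbol\sigma)c_{\mathbf r},\qquad |\mathbf B_{\mathbf r}|\le1 .
$$

The pattern $\mathbf B_{\mathbf r}$ is arbitrary, so Néel, spiral and collinear orders are all included. Let $f(s)$ be the free energy per site of $H+sA$, and let $m(s)=f'(s)$. We define $U_c$ as the infimum of the $U>0$ for which some pattern has a nonzero magnetization in the successive limits $L\to\infty$, $\beta\to\infty$, $s\to0$.

*Fermi velocity.*— Put $w_n=2\sin(\pi n/q)$ and, for $1\le i\le j\le q/2$,

$$
y_i=\frac1{w_{2i-1}},\qquad r_{ij}=\prod_{m=i}^{j-1}\Big(1-\frac{w_1^2}{w_{2m}^2}\Big)^{-1},\qquad \delta^{-2}=\sum_{i\le j}r_{ij}\,y_iy_j .
$$

The cones are isotropic, with velocity

$$
v_F=\frac{q\delta}{2}=\frac{\sqrt2\,\pi}{\ln q}\Big[1+O\Big(\frac1{\ln q}\Big)\Big]. \tag{2}
$$

For $q=2,4,6$ this gives $v_F=2,\sqrt2,\sqrt{3/2}$. The energy $\delta$, of order $1/(q\ln q)$, bounds from below the distance of all noncentral bands from zero. This energy scale is familiar from semiclassical work on Harper's equation [11]. Our derivation uses a known tridiagonal form of the Chambers polynomial [12,13], and parallels Krasovsky's calculation for odd $q$ [13].

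*Stability of the semimetal.*— Let $p=(k_0,k)$, where $k_0$ is a Matsubara frequency. Let $\xi$ be the displacement of $k$ from the nearest Dirac point, and write $|p|=(k_0^2+v_F^2|\xi|^2)^{1/2}$. We denote by $\mathcal G(p)$ the interacting Green's function of either spin at $s=0$, a $q\times q$ matrix.

**Theorem.** *There are constants $c,C,\eta>0$, independent of $q$, $\beta$, $L$ and $\mathbf B$, such that the following holds for every even $q$ and*

$$
|U|\le u\equiv c\,q^{-1/2}(\ln q)^{-4}. \tag{3}
$$

*(a) At $s=0$ the partition function has no zeros in the complex disc (3). The infinite-volume free energy and ground-state energy per site are analytic in its interior.*

*(b) For real $U$ and all real $s$,*

$$
0\le f(0)-f(s)\le \frac{Cs^2}{u},\qquad |m(s)|\le\frac{4C|s|}{u}. \tag{4}
$$

*(c) For $|p|\le\eta\,\delta v_F^2$,*

$$
\frac1{2|p|}\le\|\mathcal G(p)\|\le\frac2{|p|}. \tag{5}
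$$

Part (b) bounds every static spin susceptibility uniformly in temperature and volume, and it excludes spontaneous magnetization. Part (c) shows that the cones are neither gapped nor displaced. In particular,

$$
U_c\ge c\,q^{-1/2}(\ln q)^{-4},\qquad\text{so that}\qquad q^2U_c\to\infty . \tag{6}
$$

This also excludes $U_c\sim v_F/q$ with the corrected velocity (2).

The proof integrates out energy scales $\varepsilon=2^{-j}$ in turn. Up to logarithms, the expansion parameter is $U\varepsilon^{-1/2}$ for $\varepsilon>\delta$. Below $\delta$ the cones are resolved and it decreases as $U\varepsilon\,\delta^{-3/2}$. Its maximum is thus of order $Uq^{1/2}$.

The self-energy requires separate control, since a correction larger than $\delta$ could rearrange the central bands. The Hartree term of the bare vertex vanishes on every scale. The self-energy is therefore of order $U^2$, up to logarithms, and lies well below $\delta$ in the range (3). A combination of inversion and chiral symmetry then pins the Dirac points.

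*Mean-field threshold.*— Let $\pm E_n(k)$, with $0\le E_1\le\dots\le E_{q/2}$, be the bands of $h$. The Néel gap equation has the threshold $U_{\rm MF}^{-1}=q^{-1}\sum_n\langle E_n^{-1}\rangle$, where the brackets average over $k$. The same expression governs pairing in the attractive model [7]. We find

$$
U_{\rm MF}=\frac{4\pi^2}{\ln^2q}\Big[1+O\Big(\frac{\ln\ln q}{\ln q}\Big)\Big]. \tag{7}
$$

The leading term comes from energies between $1/q$ and $1$, where the spectrum follows the van Hove singularity of the zero-field lattice. The Dirac window contributes only to the correction. A theory that retains only the cones therefore misses the dominant part of the susceptibility.

*Conclusion.*— The Dirac semimetal of the Hofstadter-Hubbard model is stable at every flux $1/q$ with $q$ even, and its critical interaction cannot vanish faster than $q^{-1/2}$, up to logarithms. We have not evaluated $c$, so Eq. (6) contradicts the scaling law of Ref. [4] but not its data at small $q$. We have not proved an upper bound on the true $U_c$. Equation (7) suggests that the exponent $1/2$ is not optimal and that the true decay is logarithmic.

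---

# Supplemental Material

We write $\ell=\ln q$ and $v=v_F$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of $q$, $\beta$, $L$ and the scale index. One-particle estimates are written for spin up. Those for spin down follow by reversing the flux.

## I. Band structure

### A. Symbols and the Chambers polynomial

An operator that commutes with the magnetic translations has the form $O=\sum_{m}a(m)T_x^{m_1}T_y^{m_2}$, and $|O(\mathbf r,\mathbf r')|=|a(\mathbf r-\mathbf r')|$. Its symbol is

$$
O(k)=\sum_m a(m)\,e^{ik\cdot m}X^{m_1}Z^{m_2},\qquad k\in[0,2\pi)^2,
$$

where $X$ and $Z$ are the $q\times q$ shift and clock matrices. Symbols multiply as matrices, and

$$
a(0)=q^{-1}\langle\operatorname{tr}O\rangle,\qquad \sum_m|a(m)|^2=q^{-1}\langle\operatorname{tr}O^\dagger O\rangle .
$$

Shifting $k_x$ or $k_y$ by $2\pi/q$ is a unitary conjugation. On the torus, $k$ is restricted to $(2\pi/L)\mathbb Z^2$.

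Chambers' relation [12] states that

$$
\det[E-h(k)]=\Delta(E)-2\cos qk_x-2\cos qk_y ,
$$

with $\Delta$ independent of $k$. To identify $\Delta$, write $T_x+T_y=T_y(1+T_y^{-1}T_x)$. In the eigenbasis of the symbol of $T_y^{-1}T_x$, the matrix $h(k)$ describes hopping on a ring of $q$ sites.

When $q(k_x-k_y)=\pi$, the cosines cancel, one link of the ring vanishes, and the others have moduli $w_1,\dots,w_{q-1}$. Hence $\Delta$ is the characteristic polynomial of an open chain with hoppings $w_n$ [13]. Its roots are $\pm\lambda_n$, with $0<\lambda_1<\dots<\lambda_{q/2}$.

The bands have disjoint interiors and each contains one root of $\Delta$. Thus $\lambda_{n-1}\le E_n(k)\le\lambda_{n+1}$ whenever these indices exist.

### B. Dimer expansion

The function $F(\omega)=\prod_n(\omega^2+\lambda_n^2)$ is a sum over monomer-dimer coverings of the chain. A dimer $(n,n+1)$ has weight $w_n^2$ and a monomer has weight $\omega$. The identities $\prod_nw_n=q$ and $\prod_mw_{2m}=q/2$ show that the covering without monomers has weight $F(0)=4$.

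Monomers occur in successive pairs $(2i-1,2j)$ with $i\le j$. Since $w_{2m-1}w_{2m+1}=w_{2m}^2-w_1^2$, such a pair changes the weight by the factor

$$
\omega^2\prod_{m=i}^{j-1}w_{2m}^2\Big/\prod_{m=i}^{j}w_{2m-1}^2=\omega^2r_{ij}y_iy_j .
$$

Therefore

$$
\frac{F(\omega)}4=\sum_{n\ge0}\omega^{2n}\sum_{i_1\le j_1<\dots<i_n\le j_n}\ \prod_{a=1}^n r_{i_aj_a}y_{i_a}y_{j_a}, \tag{S1}
$$

and in particular $\sum_n\lambda_n^{-2}=\delta^{-2}$. Each product of $r$'s in (S1) lies between $1$ and $r_{1,q/2}=(qw_1/4)^2\le\pi^2/4$.

Set $t_i=\omega y_i$. If every $r$ is replaced by $1$, the right side of (S1) becomes the $(1,1)$ entry of $\prod_i\begin{pmatrix}1+t_i^2&t_i\\t_i&1\end{pmatrix}$. We bound it above by row sums. For a lower bound we keep only terms with distinct indices and $t_i\le1$, which form the even elementary symmetric polynomials. This gives

$$
\frac12\prod_{t_i\le1}(1+t_i)\le\frac{F(\omega)}4\le\frac{\pi^2}4\prod_i(1+t_i+t_i^2). \tag{S2}
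$$

### C. Velocity and level counting

For $2i-1\le q/2$ we have $y_i=y_{q/2+1-i}=q/[2\pi(2i-1)]+O(1)$. Hence

$$
Y\equiv\sum_iy_i=\frac{q\ell}{2\pi}+O(q),\qquad \sum_iy_i^2+\sum_i\frac{q\,y_i}{i}=O(q^2).
$$

The definition of $r_{ij}$ gives $r_{ij}-1\lesssim 1/i+1/(q/2+1-j)$. It follows that

$$
\delta^{-2}=\tfrac12Y^2+O(q^2\ell),\qquad \delta\asymp\frac1{q\ell},\qquad\delta\le\min(2,\lambda_1). \tag{S3}
$$

Let $K=(0,0)$ if $4$ divides $q$, and $K=(\pi/q,\pi/q)$ otherwise. The Dirac points are $K+(2\pi/q)\mathbb Z^2$. With $d=4-2\cos q\xi_x-2\cos q\xi_y$, Chambers' relation becomes

$$
\prod_n[\omega^2+E_n(k)^2]=F(\omega)-4+d .
$$

Comparing the terms of order $\omega^0$ and $\omega^2$ gives $\sum_nE_n^{-2}=4/(\delta^2d)$. Since $E_n\ge\delta$ for $n\ge2$, we obtain $E_1=\tfrac12q\delta|\xi|+o(|\xi|)$. Together with (S3), this proves Eq. (2).

By (S2), $n\ln2\le\ln[F(\lambda_n)/4]\le1+2Y\lambda_n\lesssim\lambda_n/\delta$. We have thus shown, for all $k$,

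$$
E_1(k)\ge\tfrac12\delta\sqrt d\ge\tfrac2\pi v|\xi|,\qquad E_n(k)\ge\delta,\quad E_n(k)\gtrsim(n-1)\delta\quad(n\ge2). \tag{S4}
$$

## II. Mean-field threshold

By (S4), $\langle E_1^{-1}\rangle\lesssim1/\delta$. Interlacing and the identity $\int_0^\infty\omega^{-2}\ln(1+\omega^2/\lambda^2)\,d\omega=\pi/\lambda$ then give

$$
U_{\rm MF}^{-1}=\frac1q\sum_n\frac1{\lambda_n}+O(\ell)=\frac1{\pi q}\int_0^\infty\ln\frac{F(\omega)}4\,\frac{d\omega}{\omega^2}+O(\ell).
$$

For large $q$ we split the integral into four ranges.

- For $\omega\le\delta$, $\ln(F/4)\le\omega^2/\delta^2$. This contributes $O(q\ell)$.
- For $\delta\le\omega\le1/q$, (S2) gives $\ln(F/4)\lesssim\omega/\delta$. This contributes $O(q\ell\ln\ell)$.
- For $\omega\ge1$, (S2) gives $\ln(F/4)\lesssim q(1+\ln\omega)$. This contributes $O(q)$.
- For $1/q\le\omega\le1$, both $\sum_{t_i>1}\ln(1+t_i)$ and $\sum_{t_i\le1}t_i^2$ are $O(q\omega)$. The two sides of (S2) then give
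$$
\ln\frac F4=\sum_{t_i\le1}t_i+O(q\omega)=\frac{q\omega}{2\pi}\ln\frac1\omega+O(q\omega).
$$
This contributes $q\ell^2/(4\pi)+O(q\ell)$.

Hence $U_{\rm MF}^{-1}=\ell^2/(4\pi^2)+O(\ell\ln\ell)$, which is Eq. (7).

## III. Dressed propagators

### A. Pinning of the Dirac points

The free inverse propagator is $D_0(p)=-ik_0+h(k)$. For any complex $U$, the Grassmann action at $s=0$ is invariant under

$$
\psi(\tau,\mathbf r)\to i(-1)^{x+y}\psi(-\tau,-\mathbf r),\qquad \bar\psi(\tau,\mathbf r)\to i(-1)^{x+y}\bar\psi(-\tau,-\mathbf r).
$$

For a quadratic kernel, invariance means

$$
a(\tau,m)=-(-1)^{m_1+m_2}a(-\tau,-m). \tag{S5}
$$

The pair $(X_K,Z_K)=(e^{iK_x}X,e^{iK_y}Z)$ has the same commutation relation and the same $q$th powers as $(-X_K^{-1},-Z_K^{-1})$. A unitary $\Theta$ therefore maps one pair to the other, and (S5) implies

$$
\Theta\,O(k_0,K+\xi)\,\Theta^{-1}=-O(-k_0,K-\xi).
$$

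We call a smooth symbol $D=D_0+\Sigma$ *admissible* if $\Sigma$ satisfies (S5) and, for all real $p$ and $\mu=0,x,y$,

$$
\|\Sigma(p)\|\le\tfrac14\eta\,\delta v^2,\qquad\|\partial_\mu\Sigma(p)\|\le\eta v . \tag{S6}
$$

**Lemma 1.** *For a sufficiently small absolute constant $\eta$, every admissible $D$ satisfies $\|D^{-1}\|\le3/|p|$. For $0<|p|\le\eta\delta v^2$ one has $\|D^{-1}\|=[1+O(\eta)]/|p|$.*

*Proof.* For $|p|\ge\eta\delta v^2$, the singular values of $D_0$ are at least $2|p|/\pi$ by (S4), while $\|\Sigma\|\le|p|/4$. This gives the first claim in that region.

For smaller $|p|$, let $P$ project on the two-dimensional kernel of $h(K)$, and let $\bar P=1-P$. Write $D=h(K)+R$. Then $\|R\|\lesssim\eta\delta v$, $\|\partial R\|\lesssim1$, and $\|(\bar PD\bar P)^{-1}\|\le2/\delta$. Consider the Schur complement

$$
M(p)=PRP-PR\bar P(\bar PD\bar P)^{-1}\bar PRP .
$$

Put $\Pi_\mu=P\,\partial_\mu h(K)P$ for $\mu=x,y$. By degenerate perturbation theory and Sec. I C, $\xi\cdot\Pi$ has eigenvalues $\pm v|\xi|$ for every $\xi$. So $\Pi_x$ and $\Pi_y$ are nonzero and anticommute, and they generate all $2\times2$ matrices.

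The unitary $\Theta$ commutes with $P$ and with both $\Pi_\mu$, so it is a scalar on the kernel. It also anticommutes with $M(0,K)$. Hence $M(0,K)=0$.

The bounds on $R$ and (S6) give $\partial_0M=-i+O(\eta v)$ and $\partial_\mu M=\Pi_\mu+O(\eta v)$. Integrating from $(0,K)$ and using $v\lesssim1$,

$$
M(p)=-ik_0+\xi\cdot\Pi+O(\eta|p|).
$$

Both singular values of $-ik_0+\xi\cdot\Pi$ equal $|p|$. Block inversion finishes the proof, because $\|R\|/\delta=O(\eta)$ and $1/\delta=O(\eta/|p|)$. ∎

### B. Cutoffs and norms

We use Gevrey cutoffs and matching weights, as in Refs. [9,16]. Fix an even function $0\le\phi\le1$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and obeys $|\phi^{(n)}|\le C^n n!^2$.

Put $\varepsilon_j=2^{-j}$ and $\rho_j=\min(1,\varepsilon_j/\delta)$. Let $\chi_0=1$ and, for $j\ge1$,

$$
\chi_j(p)=\phi(k_0/\varepsilon_j)\times\begin{cases}1,&\varepsilon_j>\delta/2,\\ \phi(v\xi_x/\varepsilon_j)\,\phi(v\xi_y/\varepsilon_j),&\varepsilon_j\le\delta/2 .\end{cases}
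$$

These are smooth scalar symbols, and $\chi_j=1$ on the support of $\chi_{j+1}$. On the support of $\theta_j=\chi_j-\chi_{j+1}$ we have $|p|\ge\varepsilon_j/2$. Let $N$ be the first $j\ge1$ with $2\varepsilon_j\le\pi/\beta$, so that $\chi_N$ vanishes at every Matsubara frequency.

For a symbol $O$ and multi-indices $n\in\mathbb N^3$, define at each $p$

$$
[O]_t=\sum_n\frac{t^{|n|}}{n!^2}\|\partial^nO(p)\| .
$$

This norm is submultiplicative by Leibniz' rule. For a small absolute constant $\kappa$ we have $[\chi_j]_{4\kappa\varepsilon_j}\le2$. We set $t_j=\kappa\varepsilon_j$.

The function $\Omega(t)=\sum_nt^n/n!^2$ is increasing and satisfies $\Omega(t+t')\le\Omega(t)\Omega(t')$. To a set of space-time points we assign the weight $\prod_\mu\Omega(t_j\operatorname{diam}_\mu)$, where $\operatorname{diam}_\mu$ is its diameter in direction $\mu$, measured on the torus.

For an antisymmetric kernel $V_m$ with $m$ legs, $|V_m|_j$ denotes its weighted $L^1$ norm in $m-1$ arguments, maximized over the remaining one. Delta functions are counted by their total variation.

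A quadratic kernel $Q$ on the torus is extended to $\mathbb R\times\mathbb Z^2$ by placing it in the centered fundamental domain, with boundary points shared equally. This defines $Q(p)$ for all real $p$. It preserves (S5) and the values at the allowed momenta, and it gives $[Q]_{t_j}\lesssim|Q|_j$.

We say that a covariance $C$ has *determinant bound* $b$ if every $n\times n$ determinant with entries $\langle e_a,e'_{a'}\rangle C(x_a,x'_{a'})$ is at most $b^{2n}$ in modulus, for all unit vectors $e_a,e'_{a'}$. Determinant bounds add when covariances are added. We use the known result that the thermal covariance of any self-adjoint lattice one-particle Hamiltonian has determinant bound $2$ [15].

### C. Single-scale estimates

For a large constant $C_1$, define

$$
b_j^2=C_1\ell^2\varepsilon_j\rho_j,\qquad a_j=C_1\ell^{1/2}\varepsilon_j^{-3/2}\rho_j^{1/2}. \tag{S7}
$$

We take $C_1$ large enough that $b_1\ge1$. Note that $a_{j+1}\ge2a_j$ and $\tfrac14\le b_{j+1}^2/b_j^2\le\tfrac12$.

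**Lemma 2.** *(i) For admissible $D$ and $1\le j<N$,*

$$
\frac1{\beta L^2}\sum_p\theta_j(p)\,q^{-1}\operatorname{tr}|D^{-1}(p)|\le b_j^2 ,
$$

*and $\theta_jD^{-1}$ has determinant bound $b_j$. The covariance $\theta_0D_0^{-1}$ has determinant bound $b_0$.*

*(ii) Let $D_j=D_0+\sum_{i<j}\chi_{i+1}Q_i$, where the $Q_i$ satisfy (S5) and*

$$
\sum_{i<j}|Q_i|_i\le\eta'\delta v^2,\qquad\sum_{i<j}\frac{|Q_i|_i}{\varepsilon_i}\le\eta'v . \tag{S8}
$$

*For small absolute constants $\kappa$ and $\eta'$, the symbol $D_j$ is admissible, and $C_j=\theta_jD_j^{-1}$ has weighted $L^1$ norm at most $a_j$ on scale $j$.*

*Proof.* (i) On the support of $\theta_j$, all singular values of $D$ are $\gtrsim\varepsilon_j$ by Lemma 1. They differ from those of $D_0$ by at most $\|\Sigma\|\le\delta/2$. By (S4), the $n$th pair is therefore $\gtrsim\max\{\varepsilon_j,(n-1)\delta\}$. Summing over $n$ and using $q\delta\asymp1/\ell$ gives

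$$
q^{-1}\operatorname{tr}|D^{-1}|\lesssim\frac1q\Big(\frac1{\varepsilon_j}+\frac\ell\delta\Big)\lesssim\frac{\ell^2}{\rho_j},\qquad q^{-1}\operatorname{tr}|D^{-1}|^2\lesssim\frac{\ell}{\varepsilon_j\rho_j}. \tag{S9}
$$

For $j\ge1$, the support has measure $O(\varepsilon_j\rho_j^2)$ with respect to $dk_0\,d^2k$. The same holds for the normalized sum over allowed momenta when $j<N$, because $L\varepsilon_j\ge\beta\varepsilon_j>\pi/2$. This proves the trace bound.

Polar decomposition writes $\theta_jD^{-1}$ as a Gram matrix. By magnetic translation invariance, the squared norm of each Gram vector equals that trace. Gram's inequality gives the determinant bound.

For $j=0$, write $\theta_0D_0^{-1}=D_0^{-1}-\sum_{i\ge1}\theta_iD_0^{-1}$ and use [15] for the first term. Below we set the equal-time, equal-site entries of $D_0^{-1}$ to zero. This changes them by $\pm\frac12$ and adds at most $1$ to the determinant bound.

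(ii) We have $[\chi_{i+1}Q_i]_{t_i}\lesssim|Q_i|_i$. Hence (S8) implies (S6) when $\eta'$ is small compared with $\kappa\eta$.

Since $2t_j\le t_i$ for $i<j$, the terms with $|n|\ge1$ in $[D_j]_{2t_j}$ sum to at most a constant times

$$
\kappa\varepsilon_j+\sum_{i<j}\frac{\varepsilon_j}{\varepsilon_i}|Q_i|_i\lesssim(\kappa+\eta')\varepsilon_j .
$$

On the support of $\theta_j$ we have $\|D_j^{-1}\|\le6/\varepsilon_j$. The Neumann expansion of $D_j^{-1}$ around its value at $p$ therefore converges in $[\cdot]_{2t_j}$. Estimating one factor $D_j^{-1}(p)$ in the Hilbert–Schmidt norm, we get

$$
\|\partial^nC_j(p)\|_{\rm HS}\lesssim n!^2(2t_j)^{-|n|}\|D_j^{-1}(p)\|_{\rm HS}.
$$

Let $\tilde C_j(x)$ be the corresponding kernel on $\mathbb R\times\mathbb Z^2$. Parseval's identity and (S9) give

$$
\|x^n\tilde C_j\|_2\lesssim n!^2(2t_j)^{-|n|}(\ell\rho_j)^{1/2}.
$$

For $j=0$, the frequency integral converges because $\|D_0^{-1}\|\lesssim(1+|k_0|)^{-1}$ on the support.

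The function $\prod_\mu(1+t_j|x_\mu|)^{-1}$ has $L^2$ norm $O(t_j^{-3/2})$. By the Cauchy–Schwarz inequality,

$$
\sum_n\frac{t_j^{|n|}}{n!^2}\|x^n\tilde C_j\|_1\lesssim t_j^{-3/2}(\ell\rho_j)^{1/2}\sum_n\prod_\mu(n_\mu+1)^22^{-n_\mu}\lesssim\varepsilon_j^{-3/2}(\ell\rho_j)^{1/2}.
$$

The left side is the weighted norm of $\tilde C_j$. The torus covariance is its periodization, antiperiodic in time, and periodization does not increase the norm. ∎

The constants are fixed in the order $\eta,\kappa,\eta',C_1$. The constant $c$ of Eq. (3) is chosen last.

## IV. Multiscale integration

### A. One integration step

For an even Grassmann functional $V$, put $\|V\|_{j,z}=\sum_{m\ge2}z^m|V_m|_j$. Let $C$ have determinant bound $b$ and weighted $L^1$ norm at most $a$. Write

$$
-\ln\int d\mu_C(\zeta)\,e^{-V(\psi+\zeta)}=\mu_C*V+\mathcal N(V),
$$

where $\mu_C*V$ is the part linear in $V$. The following estimate is standard [14], and we recall its derivation.

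**Lemma 3.** *One has $\|(\mu_C*V)_{\ge m}\|_{j,z}\le\|V_{\ge m}\|_{j,z+b}$. If $ab^{-2}\|V\|_{j,z+3b}\le\frac12$, then $\mathcal N$ is analytic in $V$ and*

$$
\|\mathcal N(V)\|_{j,z}\le2ab^{-2}\|V\|_{j,z+3b}^2 .
$$

*The field-independent terms obey the same bounds, multiplied by $4\beta L^2$.*

*Proof.* Put $\mathsf n(z)=\|V\|_{j,z}$. Each leg is either external, with weight $z$, or contracted in a determinant, with weight $b$. This gives the first bound.

The Brydges–Battle–Federbush formula [14] expresses the term of order $n$ as $1/n!$ times a sum over trees on $n$ vertices. Each tree line is a covariance. The remaining contractions form an averaged determinant of the type defined in Sec. III B.

The weight of the external points is at most the product of the vertex and line weights. A tree with degrees $\nu_i$ thus contributes at most $a^{n-1}\prod_i\mathsf n^{(\nu_i)}(z+b)$. There are $(n-2)!/\prod_i(\nu_i-1)!$ such trees, and $\sum_i\nu_i=2n-2$. Moreover,

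$$
\sum_{\nu\ge1}\frac{b^\nu\,\mathsf n^{(\nu)}(z+b)}{(\nu-1)!}=b\,\mathsf n'(z+2b)\le\mathsf n(z+3b).
$$

The term of order $n$ is therefore at most $(a/b^2)^{n-1}\mathsf n(z+3b)^n$. Summing over $n\ge2$ gives the claim. ∎

### B. The recursion

Let $V_{\rm H}=U\int d\tau\sum_{\mathbf r}\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow$. We also write $A$ for the Grassmann version of the source. With $V_0(s)=V_{\rm H}+sA$, the partition function satisfies

$$
\mathcal Z(s)/\mathcal Z_{\rm free}=\int d\mu_{D_0^{-1}}\,e^{-V_0(s)} .
$$

The right side stands for the Dyson series, which converges by the determinant bound. Setting the equal-time, equal-site covariance to zero accounts for the terms $-\frac12$ in Eq. (1). After the first step below, only finitely many Grassmann modes remain.

At scale $j$ the covariance is $G_j=\chi_jD_j^{-1}$. Split it as $G_j=C_j+G_j'$, with $G_j'=\chi_{j+1}D_j^{-1}$, and define

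$$
-\ln\int d\mu_{C_j}(\zeta)\,e^{-V_j(s;\psi+\zeta)}=e_j(s)+\bar\psi Q_j\psi+V_{j+1}(s;\psi).
$$

Here $e_j(s)$ is the field-independent term, and $Q_j$ is the entire quadratic kernel *at $s=0$*. Thus $V_{j+1}(0)$ has no quadratic part.

Each step at $s=0$ preserves the symmetries of the action. Hence $Q_j$ is diagonal in spin, commutes with time translations and magnetic translations, and satisfies (S5).

Absorbing $Q_j$ into the measure produces the factor $\det(1+G_j'Q_j)$ and the new covariance

$$
(1+G_j'Q_j)^{-1}G_j'=\chi_{j+1}D_{j+1}^{-1},\qquad D_{j+1}=D_j+\chi_{j+1}Q_j .
$$

We obtain, for $j\le N$,

$$
\frac{\mathcal Z(s)}{\mathcal Z_{\rm free}}=I_j(s)\prod_{i<j}e^{-e_i(s)}\det(1+G_i'Q_i),\qquad I_j(s)=\int d\mu_{G_j}e^{-V_j(s)},\qquad I_N=1 . \tag{S10}
$$

### C. Uniform bounds on the flow

Define

$$
g_j=ua_jb_j^2,\qquad \Lambda_j=\sum_{i<j}g_i,\qquad \Lambda=\Lambda_\infty,\qquad s_j=ub_j^2 .
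$$

By (S7), $g_j\asymp u\ell^{5/2}\varepsilon_j^{-1/2}\rho_j^{3/2}$. This grows geometrically as $\varepsilon_j$ decreases to $\delta$, and decays geometrically afterwards. Hence

$$
\Lambda\lesssim uq^{1/2}\ell^3=\frac c\ell,\qquad\sum_jg_jb_j^2\lesssim u\ell^{9/2},\qquad\sum_j\rho_j\lesssim\ell . \tag{S11}
$$

Set $z_j=50b_j$, $\|\cdot\|_j=\|\cdot\|_{j,z_j}$, and $\tilde V_j=V_j(s)-V_j(0)$. A second subscript indicates the number of legs.

**Lemma 4.** *Let $c$ be small and $|U|\le u$. For $j\le N$, condition (S8) holds, and $V_j(s)$ is analytic in $U$ and in $|s|\le s_j$. Moreover,*

$$
|V_{j,4}(0)-V_{\rm H}|_j\lesssim u\Lambda_j,\qquad\|V_{j,\ge6}(0)\|_j\lesssim ug_jb_j^4, \tag{S12}
$$

$$
|\tilde V_{j,2}-sA|_j\lesssim\Lambda_j|s|,\qquad\|\tilde V_{j,\ge4}\|_j\lesssim g_jb_j^2|s|, \tag{S13}
$$

*and, for $j<N$,*

$$
|Q_j|_j\lesssim ub_j^2\Lambda_{j+1},\qquad|e_j(0)|\lesssim\beta L^2ub_j^4 . \tag{S14}
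$$

*Proof.* We use induction on $j$. At $j=0$, (S8), (S12) and (S13) are trivial.

*Nonlinear terms.* For small $c$, (S12) and (S13) give $\|V_j(s)\|_j\le50^4ub_j^4$. Since $z_{j+1}+3b_j\le z_j$, Lemmas 2 and 3 apply and yield

$$
\|\mathcal N(V_j(s))\|_{j+1}\le C'ug_jb_j^4 .
$$

Schwarz' lemma on the disc $|s|\le s_j$ then gives

$$
\|\mathcal N(V_j(s))-\mathcal N(V_j(0))\|_{j+1}\le2C'g_jb_j^2|s| .
$$

The constant $C'$ does not depend on the constants in (S12) and (S13), so the argument is not circular.

*High degrees.* We have $(z_{j+1}+b_j)/z_j\le1.04\,b_{j+1}/b_j<1$. The linear map therefore multiplies the norm of the terms with at least $m$ legs by at most $(1.04\,b_{j+1}/b_j)^m$.

The second bounds in (S12) and (S13) are proportional to $a_jb_j^m$, with $m=6$ and $m=4$ respectively. From $j$ to $j+1$ they are multiplied by at least $2(b_{j+1}/b_j)^m$.

Relative to these bounds, the old terms thus contract by a factor at most $1.04^6/2<2/3$. The nonlinear terms add at most $32C'$. Both bounds are reproduced with the constant $96C'$.

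*Leading terms.* At $s=0$, the quartic kernel changes only through terms with at least six legs and through $\mathcal N$. Both changes are $O(ug_j)$. In the same way,

$$
|\tilde V_{j+1,2}-\tilde V_{j,2}|_{j+1}\lesssim g_j|s|\qquad(|s|\le s_j). \tag{S15}
$$

Summing over scales gives the first bounds in (S12) and (S13).

*Self-energy.* The self-contraction of $V_{\rm H}$ is proportional to $C_j(\tau=0,m=0)$, which vanishes by (S5). The rest of the quartic kernel contributes $O(ub_j^2\Lambda_j)$ to $Q_j$. Higher degrees and $\mathcal N$ contribute $O(ub_j^2g_j)$. This proves the first bound in (S14). The second follows from Lemma 3.

*Admissibility.* Using $\sum_{i\ge n}b_i^2\le2b_n^2$ and (S11),

$$
\sum_{i\le j}|Q_i|_i\lesssim u\sum_ng_nb_n^2\lesssim u^2\ell^{9/2}=\frac{c^2}{q\,\ell^{7/2}},
$$

$$
\sum_{i\le j}\frac{|Q_i|_i}{\varepsilon_i}\lesssim u\Lambda\ell^2\sum_i\rho_i\lesssim\frac{c^2}{q^{1/2}\ell^2}.
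$$

Since $\delta v^2\asymp1/(q\ell^3)$ and $v\asymp1/\ell$, condition (S8) holds at scale $j+1$ for small $c$. This closes the induction. ∎

## V. Proof of the theorem

### A. Analyticity

Take $j=N$ and $s=0$ in (S10). Each determinant is a product of factors $\det(D_i^{-1}D_{i+1})$ over the allowed momenta and both spins. These are nonzero by Lemma 1, so $\mathcal Z\ne0$ on the disc (3).

The inequality $|\operatorname{tr}e^{M}|\le\operatorname{tr}e^{(M+M^\dagger)/2}$ gives $|\mathcal Z|\le e^{\beta L^2|U|/4}\mathcal Z_{\rm free}$. The analytic functions $(\beta L^2)^{-1}\ln(\mathcal Z/\mathcal Z_{\rm free})$ thus vanish at $U=0$ and have real parts bounded above. By the Borel–Carathéodory inequality they are locally uniformly bounded.

For real $U$, the limits $L\to\infty$ and then $\beta\to\infty$ of the free energy exist, as for any finite-range lattice interaction. Vitali's theorem proves (a).

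### B. Magnetic response

Let $U$ and $s$ be real. The function $f$ is concave, and it is even by time reversal. Hence $f(0)-f(s)\ge0$. For $|s|\ge s_1\ge u$, the bound $f(0)-f(s)\le|s|\le s^2/u$ is immediate.

For $|s|<s_1$, let $j\le N$ be the largest index with $|s|\le s_j$. Write $\mathcal D\Phi=\Phi(s)+\Phi(-s)-2\Phi(0)$. If $\Phi$ is analytic on $|s|\le s_i$, Schwarz' lemma gives $|\mathcal D\Phi|\le4(s/s_i)^2\sup|\Phi|$.

*Scales $i<j$.* We apply this inequality to each increment (S15) and use $g_n/s_n=a_n$. This gives

$$
|\mathcal D\tilde V_{i,2}|_i\lesssim s^2\sum_{n<i}a_n\lesssim s^2a_i .
$$

Contracting the two legs contributes $O(\beta L^2s^2a_ib_i^2)$ to $\mathcal De_i$.

By (S13) and the estimate on $\mathcal N$, all other contributions to $e_i(s)-e_i(0)$ are $O(\beta L^2g_ib_i^2s_i)$ on $|s|\le s_i$. They therefore also contribute $O(\beta L^2s^2a_ib_i^2)$ to $\mathcal De_i$. Summing over $i$,

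$$
\sum_{i<j}|\mathcal De_i|\lesssim\beta L^2s^2\Lambda/u . \tag{S16}
$$

*Remaining scales.* If $j=N$, then $I_j=1$ and nothing remains. Otherwise $|s|>s_{j+1}\ge s_j/4$.

By Lemma 2(i), $G_j=\sum_{i\ge j}\theta_iD_j^{-1}$ has a Gram representation with determinant bound $\sqrt2\,b_j\le z_j$. Expanding the exponential gives

$$
\ln|I_j(\pm s)|\le4\beta L^2\|V_j(\pm s)\|_j\lesssim\beta L^2ub_j^4 .
$$

For a lower bound at $s=0$ we continue the recursion to scale $N$. The symbols $D_i+t\chi_{i+1}Q_i$ with $0\le t\le1$ are admissible. Lemma 2(i) and (S14) therefore give

$$
|\ln\det(1+G_i'Q_i)|\le\int_0^1dt\,\big|\operatorname{Tr}\,\chi_{i+1}Q_i(D_i+t\chi_{i+1}Q_i)^{-1}\big|\lesssim\beta L^2ub_i^4 .
$$

Together with the bound on $e_i(0)$, this shows that $\big|\ln|I_j(0)|\big|\lesssim\beta L^2ub_j^4$.

Finally, $ub_j^4=s_j^2/u\le16s^2/u$. Inserting these estimates and (S16) into (S10),

$$
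2[f(0)-f(s)]=\frac1{\beta L^2}\ln\frac{\mathcal Z(s)\mathcal Z(-s)}{\mathcal Z(0)^2}\lesssim\frac{s^2}{u}.
$$

Concavity gives $|m(s)|\le[f(0)-f(2s)]/|s|$. This proves (b).

### C. Green's function

Set $s=0$, and let $W_i$ be the quadratic kernel of $-\ln\int d\mu_{G_i}(\zeta)\,e^{-V_i(\psi+\zeta)}$. Then $W_N=0$, and completing the square gives

$$
W_i=Q_i(1+G_i'Q_i)^{-1}+(1+Q_iG_i')^{-1}W_{i+1}(1+G_i'Q_i)^{-1}. \tag{S17}
$$

Integration by parts gives $\mathcal G=D_0^{-1}-D_0^{-1}W_0D_0^{-1}$.

Fix an allowed $p$, and let $j<N$ be the last scale with $\chi_j(p)=1$. For $i<j$ we have $G_i'(p)=D_i^{-1}(p)$. Equation (S17) then shows that $D_i^{-1}-D_i^{-1}W_iD_i^{-1}$ is unchanged under $i\to i+1$. Hence

$$
\mathcal G(p)=D_j^{-1}-D_j^{-1}W_jD_j^{-1}.
$$

Since $\chi_{j+1}(p)<1$, we have $|p|\ge\varepsilon_j/2$, and $G_i'(p)=0$ for $i>j$. Lemma 1 gives $\|D_j^{-1}\|\le6/\varepsilon_j$, so $\|G_j'Q_j\|$ is small by (S14). Equations (S17) and (S14) now yield

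$$
\|W_j(p)\|\lesssim\sum_{i\ge j}|Q_i|_i\lesssim u\Lambda\ell^2\varepsilon_j\lesssim c^2\varepsilon_j .
$$

Therefore $\mathcal G(p)=D_j^{-1}(p)\,[1+O(c^2)]$. For $|p|\le\eta\delta v^2$, Lemma 1 gives

$$
\|\mathcal G(p)\|=\frac{1+O(\eta)+O(c^2)}{|p|},
$$

which proves (c). ∎
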